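# A short proof of well-posedness for the Westervelt equation with nonlinear absorbing boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simonett and Wilke proved that the Westervelt equation with the absorbing boundary condition of order zero is well posed for small data in the maximal $L_p$-regularity class. We give a short proof. An explicit pointwise change of unknown turns both the nonlinear boundary condition and the nonlinear compatibility condition into the linear homogeneous condition $\partial_\nu z+z=0$. The only parabolic theory we then need concerns the heat equation with this boundary condition, and the only nonlinear estimate is the product rule. The proof covers all $p>\max\{1,d/2\}$, $p\ne3$.

## 1. The result

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded domain with $C^2$ boundary and outer unit normal $\nu$. Let $J=(0,T)$ with $T<\infty$, and let $c,\beta,\gamma>0$. Consider

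$$
\begin{aligned}
c^{-2}u_{tt}-\Delta u-\beta\Delta u_t&=\gamma(u^2)_{tt}&&\text{in }J\times\Omega,\\
\partial_\nu(u+\beta u_t)+u_t\sqrt{c^{-2}-2\gamma u}&=0&&\text{on }J\times\partial\Omega,\\
(u(0),u_t(0))&=(u_0,u_1)&&\text{in }\Omega .
\end{aligned}\tag{1}
$$

All functions are real. In particular, it is part of being a solution that the radicand is nonnegative on $J\times\partial\Omega$.

**Theorem 1.** *Let $\max\{1,d/2\}<p<\infty$, $p\neq3$. For each $T\in(0,\infty)$ there is $\delta>0$ with the following property. Suppose that*

$$\|u_0\|_{W_p^2(\Omega)}+\|u_1\|_{W_p^{2-2/p}(\Omega)}\le\delta$$

*and, if $p>3$, that*

$$\partial_\nu(u_0+\beta u_1)+u_1\sqrt{c^{-2}-2\gamma u_0}=0\quad\text{on }\partial\Omega.$$

*Then (1) has exactly one solution in*

$$\mathbb E=W_p^2(J;L_p(\Omega))\cap W_p^1(J;W_p^2(\Omega)).$$

*It satisfies $\max_{\bar J\times\bar\Omega}|u|<1/(2\gamma c^2)$. The map $(u_0,u_1)\mapsto u\in\mathbb E$ is Lipschitz continuous on the set of these data.*

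### Previous results

The boundary condition is due to Kaltenbacher and Shevchenko [5, 10]. They proved local well-posedness for small data in one and two dimensions by energy estimates; see also [6].

The best result I know for (1) is the main theorem of Simonett and Wilke [11, Theorem 1.1]. It is Theorem 1 for $p>d+1$, $p\ne3$, with continuous dependence on the data. They remark, without giving the estimates, that $p>\max\{d/2,\,d/4+1\}$ suffices [11, Remark 3.2]. I know of no other proof of their theorem. Their separate theorems on time regularity and stability are not the subject of this note.

For *linear* boundary conditions, the $L_p$ theory is due to Meyer and Wilke [7, 8]. Wilke [12] treats Dirichlet and Neumann conditions for all spatial exponents above $\max\{1,d/2\}$.

### What is new

The new ingredient is the substitution (3) below, which linearizes the boundary condition exactly. It removes the boundary analysis on which the proof in [11] rests.

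| Task | In [11] | Here |
|---|---|---|
| Quoted parabolic theory | Heat equation with boundary data in $W_p^{1/2-1/2p}(J;L_p(\partial\Omega))\cap L_p(J;W_p^{1-1/p}(\partial\Omega))$ | The special case of zero boundary data |
| Nonlinear terms | An anisotropic trace theorem, smoothness of a boundary superposition operator, and interior estimates from [7, 8] | The product rule and two power series |
| Compatibility condition | Two extensions by the Laplace–Beltrami semigroup and an auxiliary solution | Becomes linear |
| Linearized problem | Short-time perturbation with constants uniform in $T$, extension of the initial value to $\mathbb R^d$, and continuation in time | One Neumann series on all of $J$ |

The larger range of $p$ costs nothing extra. Since the inverse and implicit function theorems give uniqueness only among small solutions, we also include a short proof of uniqueness in all of $\mathbb E$.

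Several ideas are borrowed. The unknown $u+u_t$ is standard for strongly damped waves; see, for example, [1]. Using the distance to the boundary to turn a *linear* Robin condition into a Neumann condition is also standard; see, for example, [13]. The splitting of the linearization into a triangular part and a bounded part appears in [12, Lemma 2.2]. Integrating in time before testing is a classical device for proving uniqueness.

## 2. Preliminaries

**Scaling.** Write $u(t,x)=(2\gamma c^2)^{-1}U(t/\beta,\,x/(c\beta))$. After renaming $U$, the domain, the time interval and the data, the equation and boundary condition become

$$
\big((1-u)u_t\big)_t=\Delta(u+u_t)\ \text{ in }\Omega,\qquad
\partial_\nu(u+u_t)+u_t\sqrt{1-u}=0\ \text{ on }\partial\Omega. \tag{2}
$$

The required bound becomes $|u|<1$. We work with (2) from now on.

**Spaces.** Put

$$L=L_p(\Omega),\qquad A=W_p^2(\Omega),\qquad B=W_p^{2-2/p}(\Omega)=(L,A)_{1-1/p,\,p},$$

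$$Y=W_p^1(J;A),\qquad Z=W_p^1(J;L)\cap L_p(J;A).$$

Then $Y\hookrightarrow Z$, $Y\hookrightarrow C(\bar J;A)$ and $Z\hookrightarrow C(\bar J;L)$. Also $\mathbb E=\{u\in Y:u_t\in Z\}$, with equivalent norm $\|u\|_Y+\|u_t\|_Z$.

Define closed subspaces by

$$Z_R=\{z\in Z:\ \partial_\nu z+z=0\text{ on }\partial\Omega\text{ for a.e. }t\},$$

$$B_R=\{b\in B:\ \partial_\nu b+b=0\text{ on }\partial\Omega\}\ \text{ if }p>3,\qquad B_R=B\ \text{ if }p<3.$$

For $p>3$ the normal derivative is bounded from $B$ to $L_p(\partial\Omega)$, because $2-2/p>1+1/p$.

We quote one result of parabolic theory, the classical maximal regularity of the heat equation. It is the case of zero boundary data in [3, Theorem 2.1]; see also [9].

**Theorem H.** *Let $\Omega$ be a bounded $C^2$ domain, $0<T<\infty$, $1<p<\infty$ and $p\ne3$. Then $z\mapsto(z_t-\Delta z,\ z(0))$ is an isomorphism from $Z_R$ onto $L_p(J;L)\times B_R$.*

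**Lemma 2.** *Pointwise multiplication is bounded as a map*

$$A\times L\to L,\quad A\times A\to A,\quad A\times B\to B,\quad Y\times Y\to Y,\quad Y\times Z\to Z.$$

*Proof.* Since $p>d/2$, Sobolev's theorem gives $A\hookrightarrow C(\bar\Omega)\cap W^1_{2p}(\Omega)$. With the product rule and Hölder's inequality, this proves the first two claims. The third follows from them by interpolation.

For the last two, note that $\|yz\|_{L_p(J;A)}\le C\|y\|_{C(\bar J;A)}\|z\|_{L_p(J;A)}$, and that for $V=A$ or $V=L$,

$$\|(yz)_t\|_{L_p(J;V)}\le C\|y_t\|_{L_p(J;A)}\|z\|_{C(\bar J;V)}+C\|y\|_{C(\bar J;A)}\|z_t\|_{L_p(J;V)}.\qquad\square$$

## 3. Proof of Theorem 1

### Step 1. The substitution

Fix $\rho\in C^2(\bar\Omega)$ with

$$\rho=0,\qquad\partial_\nu\rho=1\qquad\text{on }\partial\Omega.$$

For example, take $-\operatorname{dist}(\cdot,\partial\Omega)$, which is $C^2$ near the boundary [4, Lemma 14.16], and cut it off away from the boundary. Put $\theta=1-\rho$. With $v$ standing for $u_t$, the new unknown is

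$$\boxed{\,z=(1-\rho)(u+v)+\rho\,v\sqrt{1-u}\,}\tag{3}$$

Equivalently,

$$z=\theta u+m(u)v,\qquad m(u)=1-\rho\big(1-\sqrt{1-u}\big).$$

By Lemma 2, $A$ and $Y$ are unital Banach algebras, up to equivalent norms, and both contain $\rho$. By the binomial and geometric series, $\sqrt{1-u}$, $m(u)$ and $1/m(u)$ are therefore analytic functions of $u$ near $0$ in either algebra. All three equal $1$ at $u=0$.

On $\partial\Omega$ we have $(\partial_\nu+1)(\rho f)=f$ for smooth $f$. By density this also holds for $f\in A$, and for $f\in B$ if $p>3$. Write (3) as $z=(u+v)+\rho f$ with $f=v\sqrt{1-u}-(u+v)$. We obtain the key identity

$$\partial_\nu z+z=\partial_\nu(u+v)+v\sqrt{1-u}\qquad\text{on }\partial\Omega.\tag{4}$$

It holds for small $u\in A$ and all $v\in A$, and also for all $v\in B$ if $p>3$. So the boundary condition says exactly that $z\in Z_R$, and the compatibility condition says exactly that the initial value of $z$ lies in $B_R$.

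### Step 2. The equation in the new unknowns

Put

$$H=A\times L,\qquad X=Y\times Z_R,\qquad D=L_p(J;H)\times(A\times B_R).$$

For $(u,z)$ near $0$ in $X$, solve (3) for $v$:

$$v=v(u,z)=\frac{z-\theta u}{m(u)}.$$

Define

$$F(u,z)=\Big(u_t-v,\ \ \big((1-u)v\big)_t-\Delta(u+v)+\theta(u_t-v)\,;\ \ u(0),\ z(0)\Big).$$

The term $\theta(u_t-v)$ vanishes on solutions and serves only to simplify the derivative.

By Lemma 2 and Step 1, $v$ and $(1-u)v$ are analytic $Z$-valued functions of $(u,z)$. All other operations in $F$ are bounded and linear. Hence $F$ is an analytic map from a neighbourhood of $0$ in $X$ to $D$, and $F(0)=0$.

The linear part of both $v$ and $(1-u)v$ is $z-\theta u$, and that of $u+v$ is $z+\rho u$. Thus, for $\xi=(u,z)$,

$$F'(0)\xi=P\xi-(K\xi\,;0),$$

where

$$P\xi=\big(u_t-z,\ z_t-\Delta z\,;\ u(0),\ z(0)\big),\qquad
K\xi=\big(-\theta u,\ \Delta(\rho u)+\theta z-\theta^2u\big).$$

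The operator $K$ acts at each fixed time and is *bounded on $H$*.

### Step 3. The derivative is invertible

The operator $P:X\to D$ is an isomorphism. Indeed, to solve $P(u,z)=(g,f;u_0,z_0)$, we find $z$ from Theorem H and then set $u(t)=u_0+\int_0^t(z+g)\,ds$.

Let $M\xi=P^{-1}(K\xi\,;0)$, so that $F'(0)=P(I-M)$. The operator $M$ is bounded from $L_p(J;H)$ to $X$, and $X\hookrightarrow C(\bar J;H)$. By uniqueness in Theorem H on the interval $(0,t)$, the value $(M\xi)(t)$ does not change if $\xi$ is replaced by $\mathbf 1_{(0,t)}\xi$. Hence

$$\|(M\xi)(t)\|_H^p\le C\int_0^t\|\xi(s)\|_H^p\,ds\qquad(0\le t\le T).$$

For $\xi\in X$, induction gives

$$\|(M^n\xi)(t)\|_H^p\le\frac{(Ct)^n}{n!}\,\|\xi\|_{C(\bar J;H)}^p .$$

Applying $M$ once more, we get $\|M^{n+1}\|_{\mathcal L(X)}\le C'\big((CT)^n/n!\big)^{1/p}$. So $\sum_n M^n$ converges in $\mathcal L(X)$, and $F'(0)$ is an isomorphism.

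### Step 4. Existence and dependence on the data

By the inverse function theorem [2, §15], $F$ has a $C^1$ local inverse near $0$. Given data as in Theorem 1, put

$$z_0=\theta u_0+m(u_0)u_1.$$

By Lemma 2 and Step 1, the map $(u_0,u_1)\mapsto z_0\in B$ is analytic near $0$ in $A\times B$ and vanishes at $0$. Moreover $z_0\in B_R$: for $p>3$ this follows from (4) and the compatibility condition. For small $\delta$ we may therefore define

$$(u,z)=F^{-1}(0,0\,;u_0,z_0),\qquad v=v(u,z).$$

We check that $u$ is a solution.

- The first component of $F$ gives $u_t=v\in Z$, so $u\in\mathbb E$.
- The second component then gives the differential equation in (2).
- Since $z\in Z_R$, identity (4) gives the boundary condition in (2) for almost every $t$.
- The last two components give $u(0)=u_0$ and $u_t(0)=(z_0-\theta u_0)/m(u_0)=u_1$.

Each of the maps

$$(u_0,u_1)\mapsto(u_0,z_0)\mapsto(u,z)\mapsto(u,v)\in Y\times Z$$

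is Lipschitz near $0$ and sends $0$ to $0$. So for small $\delta$ the solution $u\in\mathbb E$ is a Lipschitz function of the data, and $\|u\|_{\mathbb E}\le C\delta$. Since $\mathbb E\hookrightarrow C(\bar J\times\bar\Omega)$, decreasing $\delta$ gives $|u|\le\frac12$.

### Step 5. Uniqueness in all of $\mathbb E$

Let $\tilde u\in\mathbb E$ be any solution with the same data. Put

$$e=u-\tilde u,\qquad q(t)=\int_0^te\,ds,\qquad a=1-\frac{u+\tilde u}2=1-u+\frac e2,\qquad h(r)=\int_0^r\sqrt{1-s}\,ds .$$

The function $h$ is increasing on $(-\infty,1]$. We have

$$(1-u)u_t-(1-\tilde u)\tilde u_t=(ae)_t,\qquad u_t\sqrt{1-u}=h(u)_t,$$

and the second identity also holds for $\tilde u$ on the boundary. Integrate both equations of (2) over $(0,t)$, for $u$ and for $\tilde u$, and subtract. The initial values cancel, leaving

$$(ae)_t=\Delta(e+q)\ \text{ in }\Omega,\qquad\partial_\nu(e+q)=-\big(h(u)-h(\tilde u)\big)\ \text{ on }\partial\Omega.$$

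Multiply the first equation by $2e$, use $2e(ae)_t=(ae^2)_t+a_te^2$, and integrate over $\Omega$. Green's formula holds for functions in $A$ by density, since $A\hookrightarrow C(\bar\Omega)\cap W_2^1(\Omega)$. For almost every $t$ it gives

$$
\begin{aligned}
\frac d{dt}\int_\Omega\big(ae^2+|\nabla q|^2\big)
&=-\int_\Omega a_te^2-2\int_\Omega|\nabla e|^2-2\int_{\partial\Omega}\big(h(u)-h(\tilde u)\big)(u-\tilde u)\\
&\le\|a_t(t)\|_{L_\infty(\Omega)}\int_\Omega e^2 .
\end{aligned}
$$

Because $a,e,q\in Y$, the integral on the left is absolutely continuous in $t$, and $t\mapsto\|a_t(t)\|_{L_\infty(\Omega)}$ is integrable. The integral on the left vanishes at $t=0$.

Let $[0,\tau]\subset[0,T]$ be the largest interval on which $\|e(t)\|_{L_\infty(\Omega)}\le\frac12$. There $a\ge\frac14$, so Gronwall's inequality gives $e=0$ on $[0,\tau]$. Since $e\in C(\bar J\times\bar\Omega)$ and $e(\tau)=0$, maximality forces $\tau=T$. Thus $\tilde u=u$, and Theorem 1 is proved. $\blacksquare$
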